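\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[A short proof of joint universality]{A short proof of joint universality for dependent $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11M41}
\keywords{joint universality, almost periodic function, Dirichlet $L$-function}

\begin{abstract}
We give a short proof of Pa\'nkowski's theorem that the shifts $L(s+i\alpha_j\tau^{a_j}\log^{b_j}\tau;\chi_j)$ of arbitrary Dirichlet $L$-functions are jointly universal when the pairs $(a_j,b_j)$ are distinct. One integration by parts shows that almost periodic functions become independent along these shifts, and this reduces the theorem to the classical case of one function and the shift $\tau$. We also prove that case directly, by a variance computation, so that no universality theorem or denseness lemma is quoted.
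\end{abstract}

\maketitle

\section{Introduction}

Voronin's universality theorem \cite{V} of 1975, in its modern form (see \cite{B}), concerns the behaviour of a Dirichlet $L$-function in the strip $D=\{s\in\C:1/2<\Re(s)<1\}$. It says that if $K\subset D$ is compact with connected complement, and $f$ is continuous and zero-free on $K$ and analytic in its interior, then for each $\varepsilon>0$ the real numbers $\tau$ with $\max_{s\in K}|L(s+i\tau;\chi)-f(s)|<\varepsilon$ have positive lower density.

Several copies of one $L$-function can approximate different functions at the same time only if they are shifted differently. Linear shifts were studied by Nakamura \cite{Nk}, and for $\zeta(s+id_j\tau)$ the problem has recently been settled in \cite{P2}. For shifts of different orders of growth, Pa\'nkowski \cite[Theorem 1.1]{P} obtained the following result, under a restriction on $b_j$ that we shall not need.

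\begin{theorem}\label{thm:main}
Let $\chi_1,\ldots,\chi_n$ be any Dirichlet characters and let
\[
\gamma_j(\tau)=\alpha_j\tau^{a_j}\log^{b_j}\tau,\qquad \alpha_j\in\R\setminus\{0\},\quad a_j>0,\quad b_j\in\R,
\]
where the pairs $(a_j,b_j)$, $1\le j\le n$, are distinct. Let $K\subset D$ be compact with connected complement, and let $f_1,\ldots,f_n$ be continuous and zero-free on $K$ and analytic in its interior. Then, for all $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{\tau\in[2,T]:\max_{1\le j\le n}\max_{s\in K}|L(s+i\gamma_j(\tau);\chi_j)-f_j(s)|<\varepsilon\Big\}>0.
\]
\end{theorem}

The restriction in \cite{P} is that $b_j\notin(0,1]$ when $a_j$ is an integer. The conditions $\alpha_j\ne0$ and $a_j>0$ are implicit in the statement there and explicit in its proof \cite[Lemma 3.1]{P}. Indeed, the assertion is false for $\alpha_j=0$, and for $a_j=0$ neither of the alternatives offered for $b_j$ applies. Purely logarithmic shifts (see \cite{N2}) and the discrete analogue \cite[Theorem 1.2]{P} are separate problems, which we do not treat.

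The proof in \cite{P} runs Voronin's argument for all $n$ functions together. It quotes a denseness lemma of Kaczorowski and Kulas \cite{KK}, and it needs the joint uniform distribution of the numbers $\gamma_j(\tau)\frac{\log p}{2\pi}$, which is deduced in three cases from higher derivative criteria for sequences. Laurin\v{c}ikas and \v{S}iau\v{c}i\={u}nas \cite{LS} and Nakai \cite{N1} extended the result to other classes of shifts. Nakai obtains uniform distribution from the first derivative test and then proves a joint limit theorem in a space of analytic functions. For $n=1$ a shorter way is known: Andersson et al.\ \cite{A} deduce universality for a wide class of shifts from Voronin's theorem by a change of variables. As noted in \cite{N1}, that method does not readily extend to $n\ge2$. The obstacle is that sets of positive density need not intersect.

The purpose of this note is to remove that obstacle. We replace the set of good shifts for the $j$-th function by
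\begin{equation}\label{eq:Fj}
F_j(t)=\max\Big(0,\ \varepsilon-\max_{s\in K}|L(s+it;\chi_j)-f_j(s)|\Big).
\end{equation}
In Section 2 we show that, for any almost periodic functions $F_j$, the mean value of $\prod_jF_j(\gamma_j(\tau))$ is the product of the mean values of the $F_j$. This takes one integration by parts and no arithmetic. In Section 3 we check that \eqref{eq:Fj} is almost periodic. Its mean value is positive by Voronin's theorem (with $\varepsilon/2$), so for a reader who accepts that theorem the proof ends there.

In order not to leave the work inside a quotation, we prove the positivity directly in Section 4. A single variance computation replaces both Pecherskii's rearrangement theorem and the separate estimate for the tail of the Euler product, while Lagrange interpolation replaces the theory of entire functions of exponential type. Apart from textbook analysis, the whole proof uses only Mergelyan's theorem, the prime number theorem without an error term, and the classical estimates \eqref{eq:approx} and \eqref{eq:MV} below.

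\section{Independence of shifts}

For a continuous function $h\colon\R\to\C$ put
\[
N(h)=\limsup_{|t|\to\infty}\Big|\frac1t\int_0^th(v)\,dv\Big|.
\]
The next lemma does the work of both the change of variables in \cite{A,P} and the first derivative test in \cite{N1}.

\begin{lemma}\label{lem:parts}
Let $\gamma=\lambda_1\gamma_1+\cdots+\lambda_n\gamma_n$, where the $\lambda_j$ are real and not all zero. Then, for every continuous $h\colon\R\to\C$,
\[
\limsup_{T\to\infty}\Big|\frac1T\int_2^Th(\gamma(\tau))\,d\tau\Big|\ll_\gamma N(h).
\]
\end{lemma}

\begin{proof}
Let $\gamma_*=c\tau^a\log^b\tau$ be the non-zero term of $\gamma$ with the lexicographically largest pair $(a,b)$. Differentiating term by term, we get $\gamma\sim\gamma_*$, $\tau\gamma'\sim a\gamma_*$ and $\tau^2\gamma''\ll|\gamma_*|$. Since $a>0$, it follows that $|\gamma|\to\infty$ and that, for large $\tau$,
\[
\gamma'\ne0,\qquad \gamma/\gamma'\ll\tau,\qquad \gamma\gamma''/(\gamma')^2\ll1.
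\]
Let $H(t)=\int_0^th(v)\,dv$ and $\delta>N(h)$. If $\tau_0$ is large enough, then $|H(\gamma)|\le\delta|\gamma|$ for $\tau\ge\tau_0$, and therefore
\[
\int_{\tau_0}^Th(\gamma)\,d\tau=\Big[\frac{H(\gamma)}{\gamma'}\Big]_{\tau_0}^T+\int_{\tau_0}^T\frac{H(\gamma)\gamma''}{(\gamma')^2}\,d\tau\ll_\gamma\delta T.\qedhere
\]
\end{proof}

We call a continuous function $F\colon\R\to[0,1]$ \emph{almost periodic} if for every $\delta>0$ there is a trigonometric polynomial $P(t)=\sum_\lambda c_\lambda e^{i\lambda t}$, with real frequencies $\lambda$, such that
\begin{equation}\label{eq:ap}
|P|\le1\qquad\text{and}\qquad N(|F-P|)<\delta.
\end{equation}
This is a bounded form of Besicovitch's notion \cite{Be}. As $T\to\infty$, all limit points of $\frac1T\int_0^TF(t)\,dt$ lie within $\delta$ of the constant term $M(P)$ of $P$. Hence these averages have a limit $M(F)$, and $|M(F)-M(P)|<\delta$.

\begin{proposition}\label{prop:indep}
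If $F_1,\ldots,F_n$ are almost periodic, then
\[
\lim_{T\to\infty}\frac1T\int_2^T\prod_{j=1}^nF_j(\gamma_j(\tau))\,d\tau=\prod_{j=1}^nM(F_j).
\]
\end{proposition}

\begin{proof}
First put $e^{i\lambda_jt}$ in place of $F_j(t)$. If all $\lambda_j$ vanish, both sides equal $1$. Otherwise both equal $0$, by Lemma \ref{lem:parts} with $h(t)=e^{it}$. By linearity in each factor, the formula holds for trigonometric polynomials.

Now choose $P_j$ for $F_j$ as in \eqref{eq:ap}. Then
\[
\Big|\prod_{j=1}^nF_j(\gamma_j(\tau))-\prod_{j=1}^nP_j(\gamma_j(\tau))\Big|\le\sum_{j=1}^n|F_j-P_j|(\gamma_j(\tau)).
\]
By Lemma \ref{lem:parts} with $h=|F_j-P_j|$ and $\gamma=\gamma_j$, the average of the right-hand side over $[2,T]$ is $O(\delta)$ for large $T$. Likewise $|\prod_jM(F_j)-\prod_jM(P_j)|\le n\delta$. It remains to let $\delta\to0$.
\end{proof}

\section{Almost periodicity}

From now until the final step we deal with one character $\chi$ modulo $q$ and one function $f$ as in Theorem \ref{thm:main}, and we assume that $0<\varepsilon\le1/2$. Write $s=\sigma+it$ and $\|h\|=\max_{s\in K}|h(s)|$. Fix an open rectangle $G$, with sides parallel to the axes, such that $K\subset G$ and $\overline G\subset D$, and let $\sigma_0=\min_{s\in\overline G}\Re(s)$. Implied constants may depend on $q$, $K$ and $G$. By the mean value property on discs,
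\begin{equation}\label{eq:area}
\|h\|^2\ll\iint_G|h(s)|^2\,d\sigma dt\qquad\text{for $h$ analytic in $G$.}
\end{equation}

For $x\ge2$ let $\Omega_x$ be the torus of all $\omega=(\omega_p)_{p\le x}$ with $|\omega_p|=1$, where $p$ denotes a prime, and let $d\omega$ be its Haar probability measure. Put
\[
L_x(s,\omega)=\prod_{p\le x}\big(1-\chi(p)\omega_pp^{-s}\big)^{-1},
\]
and define
\[
F(t)=\max\big(0,\varepsilon-\|L(\cdot+it;\chi)-f\|\big),\qquad
\Phi_x(\omega)=\max\big(0,\varepsilon-\|L_x(\cdot,\omega)-f\|\big).
\]

We shall use the mean square approximation of $L(s;\chi)$ by finite Euler products, which goes back to Bohr. It follows from two standard facts. First, uniformly for $\sigma$ in a compact subset of $(1/2,1)$, $T\ge2$ and $|t|\le2T$,
\begin{equation}\label{eq:approx}
L(s;\chi)=\sum_{m\le qT}\frac{\chi(m)}{m^s}+O\Big(\frac{T^{1-\sigma}}{1+|t|}\Big).
\end{equation}
This is the simplest approximate formula for the Hurwitz zeta-function \cite[Chapter III, \S2]{KV}, summed over the residues modulo $q$. Second, by \cite[Corollary 3]{MV},
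\begin{equation}\label{eq:MV}
\int_{-T}^T\Big|\sum_{m\ge1}d_mm^{-it}\Big|^2dt\ll\sum_{m\ge1}(T+m)|d_m|^2
\end{equation}
for any complex numbers $d_m$ with $\sum|d_m|<\infty$.

\begin{lemma}\label{lem:ap}
The function $F$ is almost periodic, and $M(F)=\lim_{x\to\infty}\int_{\Omega_x}\Phi_x\,d\omega$.
\end{lemma}

\begin{proof}
Let $\Delta_x(s)=L(s;\chi)-\prod_{p\le x}(1-\chi(p)p^{-s})^{-1}$ and $T\ge x$. Up to the error term in \eqref{eq:approx}, $\Delta_x(s)$ equals $\sum_{m>x}d_mm^{-s}$, where $|d_m|\le1$, and $d_m=0$ unless $m\le qT$ or $m$ has no prime factor above $x$. So \eqref{eq:MV} gives, uniformly on the vertical lines meeting $G$,
\[
\int_{-2T}^{2T}|\Delta_x(\sigma+it)|^2dt\ll Tx^{1-2\sigma_0}+T^{2-2\sigma_0}+\prod_{p\le x}(1-p^{1-2\sigma_0})^{-1}.
\]
In view of \eqref{eq:area}, this implies
\begin{equation}\label{eq:ms}
\limsup_{T\to\infty}\frac1T\int_{-T}^T\|\Delta_x(\cdot+it)\|^2dt\ll x^{1-2\sigma_0}.
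\end{equation}

By the Weierstrass theorem there is a polynomial $Q_x$ in the variables $\omega_p^{\pm1}$ with $|Q_x-\Phi_x|\le1/x$ on $\Omega_x$. The trigonometric polynomial $P_x(t)=Q_x((p^{-it})_{p\le x})$ satisfies $|P_x|\le\varepsilon+1/x\le1$ and
\[
|F(t)-P_x(t)|\le\|\Delta_x(\cdot+it)\|+1/x.
\]
By \eqref{eq:ms} and the Cauchy--Schwarz inequality, $N(|F-P_x|)\to0$ as $x\to\infty$. Thus $F$ is almost periodic and $M(P_x)\to M(F)$. Finally, by unique factorization, $P_x$ and $Q_x$ have the same constant term, so $M(P_x)=\int Q_x\,d\omega=\int\Phi_x\,d\omega+O(1/x)$.
\end{proof}

\section{Positivity of the mean value}

We now bound $\int\Phi_x\,d\omega$ from below by inserting a weight under which $L_x(\cdot,\omega)$ is usually close to $f$. Our weight is a product of Poisson kernels. Products of positive kernels are an old device, used for instance in Bohr and Jessen's proof of Kronecker's theorem \cite{BJ}. The variance bound below is a relative of the usual passage from coefficients in the unit disc to coefficients on the circle (see \cite[Chapter 6, Lemma 1.15]{L} and \cite[Section 3]{P2}).

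\begin{lemma}\label{lem:positive}
We have $\liminf_{x\to\infty}\int_{\Omega_x}\Phi_x\,d\omega>0$.
\end{lemma}

To choose the weight we need only the following convex approximation statement. The use of the Hahn--Banach theorem here is due to Good \cite{G} and Bagchi \cite{B}. The interpolation step takes the place of Bernstein's theorem on functions of exponential type, and of the arguments by polynomial approximation in \cite{KK,P3}.

\begin{lemma}\label{lem:dense}
Let $y>0$. Every function $g$ analytic in $D$ is a uniform limit on $\overline G$ of finite sums $\sum_{p>y}c_pp^{-s}$ with $|c_p|\le1/2$.
\end{lemma}

\begin{proof}
These sums form a convex set. If $g$ is not in its closure, the Hahn--Banach and Riesz theorems give a complex measure $\mu$ on $\overline G$ such that
\begin{equation}\label{eq:HB}
\frac12\sum_{p>y}|\rho(\log p)|<\Re\int g\,d\mu,\qquad\text{where}\quad\rho(u)=\int e^{-us}\,d\mu(s).
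\end{equation}
Fix $\theta>0$ with $\Re(s)<1-2\theta$ on $\overline G$, and put $B=\max_{s\in\overline G}|s|$ and $\kappa=e^{-1/\theta}/(2B)$. In this proof implied constants may also depend on $\mu$ and $\theta$.

By the prime number theorem, for large $v$ the interval $[v,v+\kappa]$ contains $\gg e^v/v$ points $\log p$. Since the series in \eqref{eq:HB} converges, $\rho\ll ve^{-v}$ at one of them. Hence, for large $u$ and $m=\lceil\theta u\rceil$, we can choose
\[
u_k\in[u+(2k-1)\kappa,\,u+2k\kappa]\quad\text{with}\quad\rho(u_k)\ll ue^{-u}\qquad(1\le k\le m).
\]
We have $|u-u_l|\le2l\kappa$ and $|u_k-u_l|\ge|k-l|\kappa$, and $\rho^{(m)}\ll B^m$ on $[0,\infty)$. Lagrange's interpolation formula with remainder, applied to the real and imaginary parts of $\rho$, now yields
\begin{align*}
\rho(u)&\ll\sum_{k=1}^m|\rho(u_k)|\prod_{l\ne k}\frac{|u-u_l|}{|u_k-u_l|}+\frac{B^m}{m!}\prod_{l=1}^m|u-u_l|\\
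&\ll ue^{-u}\sum_{k=1}^m2^m\binom mk+(2B\kappa)^m\le4^mue^{-u}+e^{-u}\ll e^{-(1-2\theta)u}.
\end{align*}

Consequently $\int_0^\infty\rho(u)e^{uw}du$ is analytic in the half-plane $\Re(w)<1-2\theta$, which contains $\overline G$. For $\Re(w)<1/2$ it equals $C(w)=\int(s-w)^{-1}d\mu(s)$, a function which is analytic outside $\overline G$ and tends to $0$ at infinity. Removing $\overline G$ leaves the half-plane connected, so $C$ extends to an entire function, and $C=0$ by Liouville's theorem. Cauchy's formula, on a contour in $D$ surrounding $\overline G$, gives
\[
\int g\,d\mu=-\frac1{2\pi i}\oint g(w)C(w)\,dw=0,
\]
contrary to \eqref{eq:HB}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:positive}]
By Mergelyan's theorem, $f$ is a uniform limit on $K$ of polynomials without zeros on $K$. Each of them has an analytic logarithm near $K$, because its zeros can be joined to infinity outside $K$. Approximating this logarithm in turn, we find a polynomial $g$ and $\delta>0$ such that
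\begin{equation}\label{eq:exp}
\|h-g\|<\delta\quad\text{implies}\quad\|e^h-f\|<\varepsilon/2.
\end{equation}

Put $\ell_p(s,w)=-\log(1-\chi(p)wp^{-s})$. For $s\in\overline G$ and $|w|,|w'|\le1$ we have
\begin{equation}\label{eq:ell}
\ell_p(s,w)=\chi(p)wp^{-s}+O(p^{-2\sigma_0}),\qquad\ell_p(s,w)-\ell_p(s,w')\ll p^{-\sigma_0}|w-w'|.
\end{equation}
Let $y>q$ be large; no implied constant below depends on $x$ or $y$. Set $c_p=1-1/y$ for $p\le y$, and apply Lemma \ref{lem:dense} to $g-\sum_{p\le y}\ell_p(\cdot,c_p)$. Using \eqref{eq:ell} and the fact that $|\chi(p)|=1$ for $p>y$, we obtain $z>y$ and numbers $c_p$ with $|c_p|\le1/2$ for $y<p\le z$ such that
\begin{equation}\label{eq:centre}
\Big\|\sum_{p\le z}\ell_p(\cdot,c_p)-g\Big\|\ll y^{1-2\sigma_0}.
\end{equation}
For $p>z$ set $c_p=0$, so that $\ell_p(s,c_p)=0$.

For $x\ge z$ let $\E$ denote expectation on $\Omega_x$ with respect to the probability measure $W(\omega)\,d\omega$, where
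\[
W(\omega)=\prod_{p\le z}\frac{1-|c_p|^2}{|\omega_p-c_p|^2}.
\]
The coordinates $\omega_p$, $p\le x$, are independent. Poisson's formula gives $\E\,\ell_p(s,\omega_p)=\ell_p(s,c_p)$ and $\E\,\omega_p=c_p$, whence $\E|\omega_p-c_p|^2=1-|c_p|^2$. Since variances of independent variables add, \eqref{eq:area} and \eqref{eq:ell} show that
\[
\E\Big\|\sum_{p\le x}\big(\ell_p(\cdot,\omega_p)-\ell_p(\cdot,c_p)\big)\Big\|^2
\ll\sum_{p\le x}\frac{1-|c_p|^2}{p^{2\sigma_0}}
\ll\frac1y+y^{1-2\sigma_0}.
\]
By this and \eqref{eq:centre} we can fix $y$, and with it $z$ and $W$, so that
\[
\E\Big\|\sum_{p\le x}\ell_p(\cdot,\omega_p)-g\Big\|^2\le\frac{\delta^2}2\qquad\text{for all $x\ge z$.}
\]
Chebyshev's inequality and \eqref{eq:exp} give $\Phi_x>\varepsilon/2$ with probability at least $1/2$. Therefore
\[
\int_{\Omega_x}\Phi_x\,d\omega\ge\frac{\E\,\Phi_x}{\max W}\ge\frac{\varepsilon}{4\max W},
\]
and the right-hand side does not depend on $x$.
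\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon\le1/2$. By Lemmas \ref{lem:ap} and \ref{lem:positive}, each function $F_j$ in \eqref{eq:Fj} is almost periodic and $M(F_j)>0$. The product $\prod_jF_j(\gamma_j(\tau))$ is at most $1$ and vanishes outside the set of $\tau$ considered in the theorem. By Proposition \ref{prop:indep}, that set has lower density at least $\prod_jM(F_j)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Andersson, R. Garunk\v{s}tis, R. Ka\v{c}inskait\.{e}, K. Nakai, {\L}. Pa\'nkowski, A. Sourmelidis, R. Steuding, J. Steuding, S. Wananiyakul, \emph{Notes on universality in short intervals and exponential shifts}, arXiv:2312.04255.

\bibitem{B} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

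\bibitem{Be} A. S. Besicovitch, \emph{Almost Periodic Functions}, Cambridge University Press, 1932.

\bibitem{BJ} H. Bohr, B. Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. \textbf{7} (1932), 274--275.

\bibitem{G} A. Good, \emph{On the distribution of the values of Riemann's zeta-function}, Acta Arith. \textbf{38} (1981), 347--388.

\bibitem{KK} J. Kaczorowski, M. Kulas, \emph{On the non-trivial zeros off the critical line for $L$-functions from the extended Selberg class}, Monatsh. Math. \textbf{150} (2007), 217--232.

\bibitem{KV} A. A. Karatsuba, S. M. Voronin, \emph{The Riemann Zeta-Function}, de Gruyter, Berlin, 1992.

\bibitem{L} A. Laurin\v{c}ikas, \emph{Limit Theorems for the Riemann Zeta-Function}, Kluwer, Dordrecht, 1996.

\bibitem{LS} A. Laurin\v{c}ikas, D. \v{S}iau\v{c}i\={u}nas, \emph{Joint approximation by Dirichlet $L$-functions}, Math. Slovaca \textbf{72} (2022), 51--66.

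\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{N1} K. Nakai, \emph{Joint universality for the Riemann zeta-function with general shifts}, arXiv:2312.04269.

\bibitem{N2} K. Nakai, \emph{On the value distribution of the Riemann zeta-function with general shifts}, arXiv:2607.20041.

\bibitem{Nk} T. Nakamura, \emph{The joint universality and the generalized strong recurrence for Dirichlet $L$-functions}, Acta Arith. \textbf{138} (2009), 357--362.

\bibitem{P} {\L}. Pa\'nkowski, \emph{Joint universality for dependent $L$-functions}, Ramanujan J. \textbf{45} (2018), 181--195; numbering as in arXiv:1604.04396.

\bibitem{P2} {\L}. Pa\'nkowski, \emph{Joint universality of the Riemann zeta-function with arbitrary real shift parameters}, arXiv:2610.41600.

\bibitem{P3} {\L}. Pa\'nkowski, \emph{A qualitative criterion for joint universality in the Selberg class}, arXiv:2612.22186.

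\bibitem{V} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486 (in Russian).

\end{thebibliography}

\end{document}
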